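\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[Ruben's characterization without symmetry]
{Ruben's Characterization of the Normal Law without Symmetry.
One Degree of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ruben, symmetric i.i.d.\ errors in a linear model are normal if the
residual sum of squares has the $\chi^2$ distribution. We show that this fails without
symmetry, even for a straight line fitted to three equidistant points.
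For every $n\ge3$ we construct non-normal samples in which each standardized squared
residual has exactly the law $\chi_1^2$. We also decide the question for all linear
forms in two observations and for all differences of two sample means.
The counterexamples come from an explicit functional equation for the moment generating
function.
\end{abstract}

\maketitle
\tableofcontents

\hfill\parbox{.55\textwidth}{{\itshape
\dots\ les exp\'erimentateurs s'imaginent que c'est un th\'eor\`eme de math\'ematiques,
et les math\'ematiciens que c'est un fait exp\'erimental.}\par
H.~Poincar\'e, quoting G.~Lippmann \cite{Poi}}
\vskip2em

This paper is concerned with a converse of the distribution theory of least squares.
If the errors of a linear model are independent and standard normal, then the residual
sum of squares is $\chi^2$ distributed. One may ask whether any other common law of the
errors has this effect.

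For the sample variance $\sum_{i=1}^n(X_i-\bar X)^2$ the question goes back to Kagan,
Linnik and Rao \cite[p.~466]{KLR}. Ruben proved normality for $n=2$ and for symmetric
laws \cite{Ru74}, and he extended the result for symmetric laws to the general linear
model \cite{Ru76}. In the case of the sample variance, symmetry can be replaced by the
$\chi^2$ property for two sample sizes \cite{Ru75,Bon} or by infinite divisibility
\cite{GK}. An account of the problem, together with a solution of its free analogue, is
given by Ejsmont and Lehner \cite{EL}.

In the other direction there is one obvious obstacle. The law of $X^2$ carries no
information on the sign of $X$, so that $X^2\sim\chi_1^2$ has many solutions, see Roberts
and Geisser \cite{RG}. This freedom disappears from view as soon as the observations are
added before they are squared. The signs would then have to be distributed in such a way
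that the resulting law factors into dilated copies of a single probability measure. We
know of no published example of this kind, and Cram\'er's theorem might lead one to
expect that there is none.

We shall see that there are such examples. We treat the case of one degree of freedom,
where the statistic is the square of a linear form, and obtain the following results.
\begin{enumerate}
\item For $ab\ne0$, the $\chi_1^2$ law of $(aX_1+bX_2)^2/(a^2+b^2)$ implies normality if
and only if $\abs a=\abs b$.
\item The $\chi_1^2$ law of the standardized squared difference of two sample means
implies normality unless exactly one of the samples is a singleton, and in that case it
does not.
\item For every $n\ge3$ there is a non-normal law for which
$\frac n{n-1}(X_i-\bar X)^2\sim\chi_1^2$ for all $i$.
\end{enumerate}
In particular, symmetry cannot be removed from Ruben's theorem for models with an
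intercept. The method does not reach the sample variance itself, and the conjecture of
Kagan, Linnik and Rao for $n\ge3$ is not decided here.

In section~\ref{sec:def} the problem is translated into an identity for entire
functions, and we give a criterion for a solution to come from a probability density.
Section~\ref{sec:eq} contains the construction and section~\ref{sec:rigid} the
uniqueness theorems. The three statements above are deduced in section~\ref{sec:ex}.

\section{Introduction and definitions}\label{sec:def}

\subsection{Rigid forms}
Throughout, $X,X_1,X_2,\dots$ are real i.i.d.\ random variables. No moments are assumed.

\begin{Definition}
Let $a=(a_1,\dots,a_n)$ be a vector with nonzero real entries and Euclidean norm
$\|a\|$. The law of $X$ has the \emph{$\chi^2$ property for $a$} if
\[
L=\frac{a_1X_1+\dots+a_nX_n}{\|a\|}
\qquad\text{satisfies}\qquad L^2\sim\chi_1^2 .
\]
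We call $a$ \emph{rigid} if only normal laws have this property.
\end{Definition}

Rigidity is not affected by permuting the entries or by multiplying $a$ with a nonzero
scalar. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $m\ge1$ be an integer and $\lambda$ a real number such that
\begin{equation}\label{eq:range}
0<(2m-1)\lambda^2<1 .
\end{equation}
Then the vector $a=(1,\lambda,\dots,\lambda)$, with $m$ entries $\lambda$, is not rigid.
More precisely, there are non-normal laws with the $\chi^2$ property for $a$ which have
a strictly positive real analytic density, share any prescribed finite number of moments
with $N(0,1)$, and are arbitrarily close to $N(0,1)$ in total variation.
\end{Theorem}

\subsection{Generating functions}

\begin{Proposition}\label{prop:red}
The law of $X$ has the $\chi^2$ property for $a$ if and only if
\[
g(z)=e^{-z^2/2}\,\IE e^{zX}
\]
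exists for all $z\in\IC$ and the product $F(z)=\prod_{i}g(a_iz)$ satisfies
\begin{equation}\label{eq:basic}
F(z)+F(-z)=2 .
\end{equation}
In this case $\abs{g(z)}\le Ke^{K\abs z^2}$ for some $K$, and $X$ is normal if and only
if $F\equiv1$.
\end{Proposition}

\begin{proof}
We may assume $\|a\|=1$. If $L^2\sim\chi^2_1$, then $\IE e^{L^2/4}<\infty$. By Fubini's
theorem $\IE e^{(a_1X+y)^2/4}<\infty$ for some real $y$. Hence $\IE e^{cX^2}<\infty$ for
some $c>0$, which gives the existence of $g$ and the bound.

Whenever $g$ exists we have $\IE e^{zL}=e^{z^2/2}F(z)$. Thus \eqref{eq:basic} says that
the product of $L$ and an independent fair sign is standard normal, and this is the
$\chi^2$ property. If $X$ is normal, then so is $L$, and $L^2\sim\chi_1^2$ forces
$L\sim N(0,1)$, that is, $F\equiv1$. The converse is Cram\'er's theorem \cite{Cra},
according to which independent summands of a normal variable are normal.
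\end{proof}

There are therefore two tasks. We have to solve \eqref{eq:basic} in entire functions,
and we have to make sure that the solution belongs to a \emph{positive} measure. We
begin with the second one.

\subsection{Flat functions}
An entire function is called \emph{real} if it is real on $\IR$.

\begin{Definition}
A real entire function $f$ is \emph{$C$-flat} at $x\in\IR$ if $f(x)>0$ and
\[
\abs{f(x+\zeta)}\le f(x)\exp\Bigl(\frac{f'(x)}{f(x)}\operatorname{Re}\zeta
+C\abs\zeta^2\Bigr)\qquad\text{for all }\zeta\in\IC .
\]
\end{Definition}

The constants add up when functions are multiplied. If $f$ is $C$-flat at $\lambda x$,
then $z\mapsto f(\lambda z)$ is $\lambda^2C$-flat at $x$. Letting $\zeta\to0$ along both
axes, we see that $C$-flatness implies $\abs{(\log f)''(x)}\le2C$.

The next proposition is an instance of the saddle point method, cf.\ Daniels
\cite{Dan}.

\begin{Proposition}\label{prop:pos}
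Let $g$ be $C$-flat at every real point, with $g(0)=1$. For all sufficiently small
$\delta>0$ the function $M(z)=e^{z^2/2}g(\delta z)$ is the moment generating function of
a strictly positive real analytic probability density $p_\delta$. As $\delta\to0$, these
densities converge in $L^1$ to the standard normal density.
\end{Proposition}

\begin{proof}
Assume $C\delta^2\le1/4$. Then $\abs{M(t+iy)}\le M(t)e^{-y^2/4}$ for real $t$ and $y$.
Consequently
\[
p_\delta(x)=\frac1{2\pi}\int_\IR M(t+iy)\,e^{-(t+iy)x}\,dy
\]
is a real entire function of $x$, which by Cauchy's theorem does not depend on $t$.
Varying $t$ shows that $p_\delta$ decays on $\IR$ faster than every exponential, and
Fourier inversion gives $\int e^{zx}p_\delta(x)\,dx=M(z)$.

Fix $x\in\IR$. Since $(\log M)''\ge1/2$ on $\IR$, we can choose $t$ with
$(\log M)'(t)=x$. With $s=\delta t$ we obtain
\[
p_\delta(x)=\frac{M(t)e^{-tx}}{2\pi}\int_\IR e^{-y^2/2}\,G(i\delta y)\,dy,
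\qquad
G(\zeta)=\frac{g(s+\zeta)}{g(s)}\,e^{-\zeta g'(s)/g(s)} .
\]
Here $G(0)=1$ and $\abs{G(\zeta)}\le e^{C\abs\zeta^2}$. The Schwarz lemma yields
$\abs{G(\zeta)-1}\le(1+e^C)\abs\zeta e^{C\abs\zeta^2}$ for $\abs\zeta\le1$, and for
$\abs\zeta\ge1$ this bound is obvious. So the last integral equals
$\sqrt{2\pi}+O(\delta)$ uniformly in $x$, and it is positive for small $\delta$.

Finally, taking $t=0$, we see by dominated convergence that $p_\delta$ tends pointwise to
the standard normal density. Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

Flatness survives small perturbations.

\begin{Lemma}\label{lem:pert}
For every $C\ge1$ there is $\eta_0>0$ with the following property. Let $H_1$ and $H_2$
be real entire functions such that $H_1(0)=1$, $H_1'(0)=0$ and
\[
\abs{H_1(\zeta)}\le e^{(C-1)\abs\zeta^2},\qquad
\abs{H_2(\zeta)}\le\eta\, e^{(C-1)\abs\zeta^2}\qquad(\zeta\in\IC),
\]
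where $\eta\le\eta_0$. Then $H=H_1+H_2$ is $C$-flat at $0$, and both $\abs{\log H(0)}$
and $\abs{H'(0)/H(0)}$ are at most $1$.
\end{Lemma}

\begin{proof}
All constants in this proof depend only on $C$. By Cauchy's estimate $H(0)=1+O(\eta)$
and $b=H'(0)/H(0)=O(\eta)$. Therefore the function
\[
\Delta(\zeta)=\frac{H(\zeta)e^{-b\zeta}}{H(0)}-H_1(\zeta)
\]
is $O\bigl(\eta\, e^{(C-1/2)\abs\zeta^2}\bigr)$. It vanishes to second order at the
origin, so that the Schwarz lemma improves this to
$\abs{\Delta(\zeta)}\le K\eta\abs\zeta^2e^{(C-1/2)\abs\zeta^2}$. For $K\eta\le1/2$ we
conclude that
\[
\abs{H_1(\zeta)+\Delta(\zeta)}\le e^{(C-1/2)\abs\zeta^2}(1+K\eta\abs\zeta^2)
\le e^{C\abs\zeta^2}. \qedhere
\]
\end{proof}

\subsection{An odd polynomial}
From now until the end of section~\ref{sec:eq} we fix $m$ and $\lambda$ as in
\eqref{eq:range} and write $\mu=\abs\lambda$. Note that $\mu<1$ and $m\mu^2<1$. Put
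\[
S(t)=c_m\int_0^t(1-s^2)^{m-1}\,ds ,
\]
where $c_m$ is chosen such that $S(1)=1$. This is an odd polynomial of degree $2m-1$
which increases on $[-1,1]$, and
\begin{equation}\label{eq:Q}
1+S(t)=(1+t)^m\,Q(t)
\end{equation}
for a polynomial $Q$ of degree $m-1$ with $Q(0)=1$ and $Q>0$ on $[-1,1]$. The same
polynomials are familiar from Daubechies' construction of wavelets \cite{Dau}.

From $c_1=1$ and $c_{m+1}=\frac{2m+1}{2m}c_m$ we get $c_m^2\le2m-1$ by induction. Hence
$\mu\max_{[-1,1]}\abs{S'}=\mu c_m<1$. We can thus fix $\rho\in(0,1)$ such that on the
compact convex set $U=\{t\in\IC:\operatorname{dist}(t,[-1,1])\le\rho\}$
\begin{equation}\label{eq:U}
\mu\abs{S'(t)}\le1-\rho\qquad\text{and}\qquad Q(t)\ne0 .
\end{equation}

\section{A functional equation}\label{sec:eq}

\subsection{The recursion}
For the vector of Theorem~\ref{thm:main}, identity \eqref{eq:basic} says that
\begin{equation}\label{eq:h}
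h(z)=g(z)\,g(\lambda z)^m-1
\end{equation}
is odd. So we are looking for an odd function $h$ such that $1+h(z)$ is divisible by
$g(\lambda z)^m$. Now $1+h(\lambda z)$ is divisible by $g(\lambda z)$, and therefore, by
\eqref{eq:Q}, the function $1+S(h(\lambda z))$ is divisible by $g(\lambda z)^m$.
We are free to add an odd multiple of $g(\lambda z)^mg(-\lambda z)^m$. Carrying out the
division leads to the equation
\begin{equation}\label{eq:rec}
g(z)=g(\lambda^2z)^{m^2}\,Q(h(\lambda z))+w(z)\,g(-\lambda z)^m ,
\end{equation}
where $h$ is given by \eqref{eq:h}. We take
\[
w(z)=\eps z^Ne^{-z^2}
\]
with a large odd integer $N\ge3$ and a small $\eps>0$. Multiplying \eqref{eq:rec} by
$g(\lambda z)^m$ and using \eqref{eq:Q}, we find that every solution satisfies
\begin{equation}\label{eq:rech}
h(z)=S(h(\lambda z))+W(z),\qquad W(z)=w(z)\bigl(g(\lambda z)g(-\lambda z)\bigr)^m .
\end{equation}

\subsection{Entire solutions}

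\begin{Proposition}\label{prop:entire}
Let $N$ be odd and sufficiently large. For every $0<\eps\le2^{-m}/6$, equation
\eqref{eq:rec} has a real entire solution $g(z)=1+O(z^N)$ for which $h$ is odd and not
identically zero. Moreover
\begin{equation}\label{eq:small}
\abs{g(z)-1}+\abs{h(z)}\le\eta(\eps)\,e^{\tau\abs z^2}\qquad(z\in\IC),
\end{equation}
where $\tau$ does not depend on $\eps$ and $\eta(\eps)\to0$ as $\eps\to0$.
\end{Proposition}

\begin{proof}
The right hand side of \eqref{eq:rec} is
\[
(\Phi g)(z)=\Psi\bigl(g(\lambda z),g(\lambda^2z)\bigr)+w(z)g(-\lambda z)^m,
\qquad \Psi(u,v)=v^{m^2}Q(uv^m-1),
\]
and $\Psi(1,1)=1$. Let $\Lambda$ be a Lipschitz constant, with respect to the maximum
norm, for both $\Psi(u,v)$ and $u^m$ on $\{\abs{u-1}\le1,\ \abs{v-1}\le1\}$. Choose $N$
with $\Lambda\mu^N\le1/4$. For holomorphic functions on the unit disc put
$\|f\|=\sup\abs{f(z)}/\abs z^N$. On the complete metric space $\{g:\|g-1\|\le1\}$ we have
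\[
\|\Phi g-1\|\le\tfrac14\|g-1\|+2^me\eps,\qquad
\|\Phi g-\Phi\tilde g\|\le\tfrac14(1+e\eps)\|g-\tilde g\| .
\]
So $\Phi$ has a unique fixed point $g$. It has real Taylor coefficients and satisfies
$\|g-1\|=O(\eps)$. Since $(\Phi g)(z)$ involves only values of $g$ in the disc of radius
$\mu\abs z$, the equation continues $g$ successively to the discs of radii
$\mu^{-1},\mu^{-2},\dots$. In the same way we see that $g\to1$ locally uniformly as
$\eps\to0$.

Next we estimate $\ell(r)=\log(2+\max_{\abs z\le r}\abs{g(z)})$. By \eqref{eq:rec} there
is a constant $K$, independent of $\eps$, such that
\[
\ell(r)\le K+\max\bigl\{(m-1)\ell(\mu r)+m(2m-1)\ell(\mu^2r),\ \ 2r^2+m\,\ell(\mu r)\bigr\}.
\]
We have $\ell(r)\le\log4$ for $r\le1$. Moreover $m\mu^2<1$ and, by \eqref{eq:range},
\[
(m-1)\mu^2+m(2m-1)\mu^4<(2m-1)\mu^2<1 .
\]
Induction over the intervals $(\mu^{-j},\mu^{-j-1}]$, $j\ge0$, therefore gives
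$\ell(r)\le\tau_0r^2$ for all $r\ge\mu^2$, if $\tau_0$ is a sufficiently large constant
independent of $\eps$. Thus $g$ and $h$ are $O(e^{2\tau_0\abs z^2})$ uniformly in $\eps$.
Together with the locally uniform convergence this proves \eqref{eq:small} with
$\tau=2\tau_0+1$.

It remains to consider $d(z)=h(z)+h(-z)$. As $S$ and $W$ are odd, \eqref{eq:rech} gives
\[
d(z)=S(h(\lambda z))-S(-h(-\lambda z)).
\]
In a small disc about the origin the values of $\pm h$ lie in $U$, and there
\eqref{eq:U} implies $\abs{d(z)}\le(1-\rho)\mu^{-1}\abs{d(\lambda z)}$. Iterating this and
using $d(z)=O(\abs z)$, we obtain $d\equiv0$. Finally $h\not\equiv0$, because
$W\not\equiv0$ in \eqref{eq:rech}.
\end{proof}

\subsection{Behaviour along the real axis}
The solution need not stay close to $1$ on the whole real line, because \eqref{eq:rec}
raises earlier values to the power $m^2$. On the second logarithmic derivative, however,
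this operation acts by the factor $m^2\mu^4<1$. This is why flatness propagates.

\begin{Proposition}\label{prop:flat}
Fix $N$ as in Proposition~\ref{prop:entire}. There is a constant $C$ such that for all
sufficiently small $\eps$ the solution $g$ is $C$-flat at every real point.
\end{Proposition}

\begin{proof}
Choose $\sigma\in(1,2)$ with $m\mu^\sigma<1$. We will fix constants $B\ge1$ and $C$, and
afterwards $\eps$. Put
\[
D=2m\mu^2C+5 .
\]
We claim that the following holds for every $x\in\IR$.
\begin{enumerate}
\item[(a)] The function $g$ is $C$-flat at $x$.
\item[(b)] If $\abs x\ge1$, then $\abs{\log g(x)}\le B\abs x^\sigma$ and
$\abs{g'(x)/g(x)}\le B\abs x^{\sigma-1}$.
\item[(c)] We have $\abs{h(x+\zeta)-h(x)}\le\abs\zeta$ for $\abs\zeta\le\rho$, and
$\abs{h(x+\zeta)}\le e^{D\abs\zeta^2}$ for $\abs\zeta\ge\rho$.
\end{enumerate}
Below, $K_0$ denotes a sufficiently large constant which depends only on $m$, $\lambda$
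and $\rho$. The letter $K$ stands for varying constants which may also depend on $N$,
$\sigma$, $B$ and $C$, but never on $x$, $\zeta$ or $\eps$.

For $\abs x\le\mu^{-2}$, estimate \eqref{eq:small} gives
\[
\abs{g(x+\zeta)-1}+\abs{h(x+\zeta)}\le K\eta(\eps)e^{2\tau\abs\zeta^2}.
\]
Let $C$ be so large that $\min(C-1,D)\ge2\tau$. For small $\eps$, statements (a) and (b)
then follow from Lemma~\ref{lem:pert} with $H_1=1$, and (c) follows from this bound and
Cauchy's estimate.

Suppose now that the claim holds on $[-R,R]$, where $R\ge\mu^{-2}$, and let
$R<\abs x\le R/\mu$. The four points $\pm\lambda x$, $\pm\lambda^2x$ have modulus between
$1$ and $R$. Since $h$ is odd,
\[
1\pm h(\lambda x)=g(\pm\lambda x)\,g(\pm\lambda^2x)^m>0 .
\]
Hence $h(\lambda x)\in(-1,1)$, and (c) at the point $\lambda x$ shows that
\begin{equation}\label{eq:hl}
h(\lambda x+\lambda\zeta)\in U\quad(\abs\zeta\le\rho),\qquad\quad
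\abs{h(\lambda x+\lambda\zeta)}\le2e^{\mu^2D\abs\zeta^2}\quad(\zeta\in\IC).
\end{equation}

\emph{Step 1. The terms containing $w$.}
We have $-\operatorname{Re}(x+\zeta)^2\le-x^2/2+3\abs\zeta^2$ and
$\abs{x+\zeta}^N\le Ke^{x^2/4+\abs\zeta^2}$. For every constant $K'$ we also have
$K'\abs x^{\sigma-1}\abs\zeta\le K'^2\abs x^{2\sigma-2}+\abs\zeta^2$. Since $\sigma<2$,
it follows that
\begin{equation}\label{eq:w}
\abs{w(x+\zeta)}\exp\bigl(K'\abs x^\sigma+K'\abs x^{\sigma-1}\abs\zeta\bigr)
\le K\eps\, e^{5\abs\zeta^2},
\end{equation}
with $K$ depending on $K'$. On the other hand, (a) and (b) at $\pm\lambda x$ give
\begin{equation}\label{eq:gl}
\abs{g(\pm\lambda(x+\zeta))}\le
\exp\bigl(B\abs x^\sigma+B\abs x^{\sigma-1}\abs\zeta+\mu^2C\abs\zeta^2\bigr).
\end{equation}
Consequently
\begin{equation}\label{eq:W}
\abs{W(x+\zeta)}\le K\eps\,e^{D\abs\zeta^2}.
\end{equation}

\emph{Step 2. Proof of} (c).
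We use \eqref{eq:rech}. For $\abs\zeta\le\rho$ we combine \eqref{eq:U}, (c) at
$\lambda x$, and Cauchy's estimate for $W$ to obtain
\[
\abs{h(x+\zeta)-h(x)}\le(1-\rho)\abs\zeta+K\eps\abs\zeta .
\]
For $\abs\zeta\ge\rho$, estimates \eqref{eq:hl} and \eqref{eq:W} give
\[
\abs{h(x+\zeta)}\le K_0\,e^{(2m-1)\mu^2D\abs\zeta^2}+K\eps\,e^{D\abs\zeta^2}.
\]
By \eqref{eq:range} the first term is at most $\frac12e^{D\abs\zeta^2}$ in this range,
provided $C$ is large enough in terms of $m$, $\lambda$ and $\rho$. So (c) holds at $x$
if $\eps$ is small.

\emph{Step 3. The main term.}
Let $q(z)=Q(h(\lambda z))$. The polynomial $Q$ has a bounded holomorphic logarithm near
$U$ which is real on $[-1,1]$. By \eqref{eq:hl}, the function $\log q(x+\zeta)$ is
therefore holomorphic and uniformly bounded for $\abs\zeta\le\rho$. It follows that
\[
\abs{\log q(x)}\le K_0,\qquad \abs{q'(x)/q(x)}\le K_0,
\]
and that the first order Taylor remainder of $\log q(x+\zeta)$ is $O(\abs\zeta^2)$ in this
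disc. For $\abs\zeta\ge\rho$ we have
$q(x+\zeta)=O\bigl(e^{(m-1)\mu^2D\abs\zeta^2}\bigr)$ by \eqref{eq:hl}. The implied
constants depend only on $m$, $\lambda$ and $\rho$. Hence $q$ is
$((m-1)\mu^2D+K_0)$-flat at $x$.

The first term $T(z)=g(\lambda^2z)^{m^2}q(z)$ of \eqref{eq:rec} is thus flat at $x$ with
constant
\[
m^2\mu^4C+(m-1)\mu^2D+K_0=(3m^2-2m)\mu^4\,C+5(m-1)\mu^2+K_0 .
\]
Now $(3m^2-2m)\mu^4\le(2m-1)^2\mu^4<1$. We take $C$ so large that both this constant and
$m\mu^2C+5$ are at most $C-1$.

Put $\theta=m^2\mu^{2\sigma}<1$ and $b=T'(x)/T(x)$. Then (b) at $\lambda^2x$ gives
\begin{equation}\label{eq:T}
\abs{\log T(x)}\le\theta B\abs x^\sigma+K_0,\qquad
\abs b\le\theta B\abs x^{\sigma-1}+K_0 .
\end{equation}
We fix $B=(K_0+1)/(1-\theta)$.

\emph{Step 4. Proof of} (a) \emph{and} (b).
By \eqref{eq:rec} we can write $g(x+\zeta)=T(x)e^{b\zeta}(H_1(\zeta)+H_2(\zeta))$, where
\[
H_1(\zeta)=\frac{T(x+\zeta)}{T(x)}\,e^{-b\zeta},\qquad
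H_2(\zeta)=\frac{w(x+\zeta)\,g(-\lambda(x+\zeta))^m}{T(x)}\,e^{-b\zeta}.
\]
Step 3 shows that $H_1$ satisfies the hypotheses of Lemma~\ref{lem:pert}. From
\eqref{eq:w}, \eqref{eq:gl} and \eqref{eq:T} we get
\[
\abs{H_2(\zeta)}\le K\eps\,e^{(m\mu^2C+5)\abs\zeta^2}\le K\eps\,e^{(C-1)\abs\zeta^2}.
\]
For small $\eps$ the lemma applies and proves (a). It also shows that $\log g(x)$ and
$g'(x)/g(x)$ differ from $\log T(x)$ and $b$, respectively, by at most $1$. In view of
\eqref{eq:T}, $\abs x\ge1$ and the choice of $B$, this gives (b).

None of the requirements on $B$, $C$ and $\eps$ depends on $R$. The claim therefore
holds on $[-\mu^{-j},\mu^{-j}]$ for all $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $N$ be odd, as large as Proposition~\ref{prop:entire} requires, and larger than the
prescribed number of moments. Take $g$ from Propositions~\ref{prop:entire}
and~\ref{prop:flat}, and let $X$ have the density $p_\delta$ of
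Proposition~\ref{prop:pos}. Then
\[
e^{-z^2/2}\,\IE e^{zX}=g(\delta z)=1+O(z^N),
\]
so the moments of $X$ of order less than $N$ are those of $N(0,1)$. The product in
Proposition~\ref{prop:red} is $F(z)=1+h(\delta z)$. Since $h$ is odd, $X$ has the
$\chi^2$ property, and since $h\not\equiv0$, it is not normal. The assertion on total
variation follows by letting $\delta\to0$. \qed

\section{Criteria for rigidity}\label{sec:rigid}

In this section $X$ has the $\chi^2$ property for $a$, and $g$ and $F$ are as in
Proposition~\ref{prop:red}. By \eqref{eq:basic}, the functions $F(z)$ and $F(-z)$ have no
common zero, $F'$ is even, and $0<F<2$ on $\IR$.

We use two standard facts from Nevanlinna theory \cite{Hay}. Write $\mathfrak m(r,f)$ for
the mean of $\log^+\abs f$ on the circle $\abs z=r$. If $f\not\equiv0$ is entire and of
finite order, then $\mathfrak m(r,f'/f)=O(\log r)$ as $r\to\infty$. An entire function
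$f$ with $\mathfrak m(r,f)=O(\log r)$ is a polynomial.

\subsection{Opposite coefficients}

\begin{Proposition}\label{prop:opp}
If $a_i=-a_j$ for some $i$ and $j$, then $a$ is rigid.
\end{Proposition}

\begin{proof}
If $g(z_0)=0$, then $F$ vanishes at both $z_0/a_i$ and $-z_0/a_i$, which is impossible.
By Hadamard's factorization theorem $g$ is the exponential of a polynomial of degree at
most two, and $X$ is normal.
\end{proof}

\subsection{Repeated coefficients}

\begin{Proposition}\label{prop:rep}
If every entry of $a$ occurs at least twice, then $a$ is rigid.
\end{Proposition}

\begin{proof}
All zeros of $F(z)$ and of $2-F(z)=F(-z)$ are multiple. Hence
\[
P=\frac{F'}{F}\cdot\frac{F'}{2-F}
\]
is entire. As $\mathfrak m(r,P)=O(\log r)$, it is a polynomial. On the real line the
function $\vartheta=\arcsin(F-1)$ is smooth and bounded, and $\vartheta'^2=P$. This is
possible only if $P=0$. Thus $F\equiv1$.
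\end{proof}

\subsection{One exceptional coefficient}
The following result shows that the bound on $\lambda^2$ in Theorem~\ref{thm:main} is
optimal up to a factor which tends to $2$ as $m\to\infty$.

\begin{Proposition}\label{prop:large}
If $(m-2)\min(1,\lambda^2)>1$, then $(1,\lambda,\dots,\lambda)$, with $m$ entries
$\lambda$, is rigid.
\end{Proposition}

\begin{proof}
Suppose that $F(z)=g(z)g(\lambda z)^m$ is not constant. Let
$Z(r)=\sum\log^+(r/\abs{z_k})$, where $z_k$ runs through the zeros of $g$ with their
multiplicities. By Jensen's formula $Z(r)=O(r^2)$.

The even function $F'$ is divisible by $g(\lambda z)^{m-1}$ and hence by
$g(-\lambda z)^{m-1}$, and these two functions have no common zero. Jensen's formula for
$F'/F$ therefore gives
\[
2(m-1)Z(\abs\lambda r)-\bigl(Z(r)+mZ(\abs\lambda r)\bigr)\le O(\log r).
\]
With $\nu=\min(1,\abs\lambda)$ we deduce $(m-2)Z(r)\le Z(r/\nu)+O(\log r)$. We iterate
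this inequality. Since $(m-2)\nu^2>1$, the term $(m-2)^{-j}Z(r/\nu^j)$ tends to zero, and
we are left with $Z(r)=O(\log r)$.

So $F$ has finitely many zeros, and $F=Pe^V$ with polynomials $P$ and $V$. The
derivative $(P'+PV')e^V$ is even and not identically zero, which forces $V$ to be even.
Then $(P(z)+P(-z))e^{V(z)}=2$ shows that $V$ is constant. Thus $F-1$ is a nonzero real
odd polynomial. It is unbounded on $\IR$, in contradiction to $0<F<2$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Two observations}
Consider a linear model with two observations and one regressor, that is,
$Y_i=\beta t_i+X_i$ for $i=1,2$, with $(t_1,t_2)\ne0$. Its residual sum of squares is
$(t_2X_1-t_1X_2)^2/(t_1^2+t_2^2)$. If one $t_i$ vanishes, this is the square of a single
error. All the remaining designs are covered by the following theorem.

\begin{Theorem}
Let $ab\ne0$. The vector $(a,b)$ is rigid if and only if $\abs a=\abs b$.
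\end{Theorem}

\begin{proof}
For $\abs b<\abs a$ apply Theorem~\ref{thm:main} with $m=1$ and $\lambda=b/a$; the case
$\abs a<\abs b$ is symmetric. For $a=b$ use Proposition~\ref{prop:rep}. The case $a=-b$,
which is due to Ruben \cite{Ru74}, is contained in Proposition~\ref{prop:opp}.
\end{proof}

Thus Ruben's result for a sample of size two is destroyed by an arbitrarily small
imbalance of the coefficients. In this case \eqref{eq:rec} is the linear equation
$g(z)=g(\lambda^2z)+w(z)g(-\lambda z)$.

\subsection{Two samples}

\begin{Theorem}\label{thm:two}
Let $\bar X'$ and $\bar X''$ be the means of two independent samples of sizes $p\le q$
from the same population. The relation
\[
\frac{pq}{p+q}\,(\bar X'-\bar X'')^2\sim\chi_1^2
\]
implies that the population is normal if and only if $p=q=1$ or $p\ge2$.
\end{Theorem}

\begin{proof}
The coefficient vector has $p$ entries $1/p$ and $q$ entries $-1/q$.
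Proposition~\ref{prop:opp} applies for $p=q=1$, and Proposition~\ref{prop:rep} for
$p\ge2$. For $p=1<q$ take $m=q$ and $\lambda=-1/q$ in Theorem~\ref{thm:main}. Condition
\eqref{eq:range} reads $2q-1<q^2$, which holds for all $q\ge2$.
\end{proof}

\subsection{Residuals}
In a sample of size $n$, the residual $X_i-\bar X$ is a multiple of the difference
between $X_i$ and the mean of the other $n-1$ observations. The case $p=1$, $q=n-1$ of the
preceding proof therefore gives the following.

\begin{Corollary}\label{cor:res}
For every $n\ge3$ there is a non-normal law with mean $0$, variance $1$ and a strictly
positive real analytic density such that
\[
\frac n{n-1}\,(X_i-\bar X)^2\sim\chi_1^2\qquad\text{for }i=1,\dots,n .
\]
\end{Corollary}

\subsection{Linear regression}
Fit a straight line to observations $Y_t=\alpha+\beta t+X_t$ taken at $t=1,2,3$. The
residual sum of squares is
\[
\tfrac16\,(X_1-2X_2+X_3)^2=\tfrac32\,(X_2-\bar X)^2 .
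\]
By Corollary~\ref{cor:res} it has the law $\chi_1^2$ for certain non-normal errors. If
$k$ separate lines are fitted to $k$ such triples, the residual sums of squares are
independent and add up.

\begin{Corollary}
For every $k\ge1$ there is a linear model with an intercept and $k$ residual degrees of
freedom, together with non-normal i.i.d.\ errors of mean $0$ and variance $1$, such that
the residual sum of squares has the law $\chi_k^2$.
\end{Corollary}

\subsection{Further questions}
The recursion \eqref{eq:rec} makes essential use of the fact that the smaller
coefficients are equal. We do not know whether a regression line on three distinct but
unequally spaced points admits non-normal errors with the $\chi^2$ property. Nor do we
know the exact threshold between Theorem~\ref{thm:main} and
Proposition~\ref{prop:large}. For the sample variance, the two terms in \eqref{eq:basic}
are replaced by an average of $\prod_ig(a_iz)$ over the unit sphere of the hyperplane
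$\sum a_i=0$. Corollary~\ref{cor:res} controls the individual summands of
$\sum(X_i-\bar X)^2$, but it makes no assertion about the law of their sum.

\end{document}
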